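# A short proof of the transfer inequalities of Bugeaud and Laurent

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix an integer $n\ge 2$ and a point $\Theta=(\theta_1,\dots,\theta_n)\in\mathbf R^n$ such that $1,\theta_1,\dots,\theta_n$ are linearly independent over $\mathbf Q$. Write $|\cdot|$ for the supremum norm. For $\mathbf x=(x_0,\dots,x_n)\in\mathbf Z^{n+1}$, put
$$
M(\mathbf x)=\max_{1\le i\le n}|x_0\theta_i-x_i|,\qquad L(\mathbf x)=|x_0+x_1\theta_1+\cdots+x_n\theta_n|.
$$
Neither quantity vanishes unless $\mathbf x=0$. Transfer inequalities compare the rates at which they can tend to zero.

**Definition 1.** *The exponent $\omega_0$ is the supremum of those $\omega$ for which $M(\mathbf x)\le|\mathbf x|^{-\omega}$ has infinitely many solutions $\mathbf x\in\mathbf Z^{n+1}$. Replacing $M$ by $L$ defines $\omega_{n-1}$.*

The classical result is due to Khintchine [6].

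**Theorem K.** *We have*
$$
\frac{\omega_{n-1}}{(n-1)\omega_{n-1}+n}\le\omega_0\le\frac{\omega_{n-1}-n+1}{n}.
$$

Sharper bounds are available in terms of the uniform exponents.

**Definition 2.** *The exponent $\hat\omega_0$ is the supremum of those $\omega$ for which the system*
$$
0<|\mathbf x|\le X,\qquad M(\mathbf x)\le X^{-\omega}\tag{1.1}
$$
*has a solution $\mathbf x\in\mathbf Z^{n+1}$ for every large $X$. Replacing $M$ by $L$ defines $\hat\omega_{n-1}$.*

The definitions and Dirichlet's theorem give
$$
\omega_0\ge\hat\omega_0\ge 1/n,\qquad \omega_{n-1}\ge\hat\omega_{n-1}\ge n.\tag{1.2}
$$
Hence the next statement contains Theorem K. It was proved by Laurent [7] for $n=2$ and by Bugeaud and Laurent [1] in general.

**Theorem 1.** *For every $n\ge2$ and every $\Theta$ as above,*
$$
\frac{(\hat\omega_{n-1}-1)\,\omega_{n-1}}{((n-2)\hat\omega_{n-1}+1)\,\omega_{n-1}+(n-1)\hat\omega_{n-1}}
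\le\omega_0\le
\frac{(1-\hat\omega_0)\,\omega_{n-1}-n+2-\hat\omega_0}{n-1}.
$$

If we set
$$
F(\alpha,\beta)=\frac{1-\beta}{(n-1)\alpha+\beta+n-2},
$$
the upper and the lower bound become respectively
$$
1/\omega_{n-1}\le F(\omega_0,\hat\omega_0)
\qquad\text{and}\qquad
\omega_0\ge F(1/\omega_{n-1},1/\hat\omega_{n-1}).\tag{1.3}
$$
When an exponent is infinite, the theorem is read in this form, with $1/\infty=0$ and $1/0=\infty$. The proof below includes these cases.

Our aim is to derive both inequalities from a single application of Minkowski's theorem on linear forms. The earlier proofs need more.

- Bugeaud and Laurent [1] pass through exponents of approximation by rational subspaces of every dimension. They use exterior algebra, Hodge duality, Minkowski's second theorem and Mahler's compound bodies. German's parametric proof [4] also relies on the last two tools.
- German [3] proves an extension to matrices by working in the lattice orthogonal to two integer points. He controls its covolume through Plücker coordinates, and the section of a parallelepiped by its span through Vaaler's theorem. He then applies the convex body theorem. This is the proof closest to ours.
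- German and Moshchevitin [5] observe that Theorem 1 follows from two pairs of inequalities. They give a short proof of the first pair, due to Schmidt and Summerer [10]. The second pair links $\hat\omega_0$ with $\hat\omega_{n-1}$, and they quote it from [3, 4].

Here no successive minima, multivectors, covolumes of sublattices or volumes of sections occur. Their place is taken by one $2\times2$ determinant. The results of [1] on intermediate exponents are neither used nor reproved.

Section 2 states the transfer result on which everything rests, Theorem 2, and credits the ideas that we borrow. Section 3 expresses the four exponents by means of one family of boxes. The proofs of Theorems 2 and 1 occupy Sections 4 and 5.

## 2. A two-point transfer

Points of $\mathbf R^{n+1}$ will now be written $(a,\mathbf a)$, with $a\in\mathbf R$ and $\mathbf a=(a_1,\dots,a_n)\in\mathbf R^n$. A dot denotes the usual scalar product.

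**Theorem 2.** *Let $\Gamma'\subset\mathbf R^{n+1}$ be a lattice of determinant $1$. Let $(a,\mathbf a)$ and $(b,\mathbf b)$ be linearly independent points, with $a\ne0$, whose scalar products with all points of $\Gamma'$ are integers. Then some $(c,\mathbf c)\in\Gamma'$ satisfies*
$$
ac+\mathbf a\cdot\mathbf c=0
\qquad\text{and}\qquad
0<|\mathbf c|\le(n-1)\,|a\mathbf b-b\mathbf a|^{1/(n-1)}.
$$

Theorem 2 plays the part of the main lemma of [3], and the idea of seeking a point orthogonal to two given ones is found there. Using the linear forms theorem to force an integral scalar product to vanish is Mahler's device [8, 9]. Our simplification is to apply it to two scalar products at once. One coordinate of $\mathbf c$ is left unconstrained, and is bounded afterwards by elimination.

In Section 5 the two points are chosen essentially as in [1, §§5–6]. The two directions are treated together, with a parameter tending to infinity or to zero, as in [5, §2].

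## 3. Lattice form of the exponents

Consider the lattices
$$
\begin{aligned}
\Lambda&=\{(x_0,\;x_1-x_0\theta_1,\dots,x_n-x_0\theta_n):\ \mathbf x\in\mathbf Z^{n+1}\},\\
\Lambda^*&=\{(y_0+y_1\theta_1+\cdots+y_n\theta_n,\;y_1,\dots,y_n):\ \mathbf y\in\mathbf Z^{n+1}\}.
\end{aligned}
$$
Both have determinant $1$, and the scalar product of the two points displayed is the integer $\mathbf x\cdot\mathbf y$. By the assumption on $\Theta$, a non-zero point $(a,\mathbf a)$ has $\mathbf a\neq0$ if it lies in $\Lambda$, and $a\ne0$ if it lies in $\Lambda^*$.

For $t,\alpha>0$, define the box
$$
B(t,\alpha)=\{(a,\mathbf a):\ |a|\le t,\ |\mathbf a|\le t^{-\alpha}\}.
$$
As $\alpha$ increases, this box shrinks if $t>1$ and grows if $t<1$.

**Lemma.** *Fix any constant $\kappa>0$.*

*(i) The exponent $\omega_0$ (resp. $\hat\omega_0$) is the supremum of the $\alpha>0$ such that $\kappa B(t,\alpha)$ contains a non-zero point of $\Lambda$ for some arbitrarily large $t$ (resp. for all large $t$).*

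*(ii) The number $1/\omega_{n-1}$ (resp. $1/\hat\omega_{n-1}$) is the infimum of the $\alpha>0$ such that $\kappa B(t,\alpha)$ contains a non-zero point of $\Lambda^*$ for some arbitrarily small $t$ (resp. for all small $t$).*

**Proof.** By (1.2), only $\omega>0$ matters in Definitions 1 and 2. Since $M$ and $L$ do not vanish at non-zero integer points, the condition in Definition 1 says that (1.1), or its analogue for $L$, is solvable for arbitrarily large $X$. Constant factors in these systems do not affect the suprema. Moreover,
$$
|\mathbf x|\ll|x_0|+M(\mathbf x),\qquad |\mathbf x|\ll\max_{i\ge1}|x_i|+L(\mathbf x).
$$
So the bound $|\mathbf x|\le X$ may be replaced by $|x_0|\le X$ in the system for $M$, and by $\max_{i\ge1}|x_i|\le X$ in the system for $L$. Now put $(t,\alpha)=(X,\omega)$ for (i), and $(t,\alpha)=(X^{-\omega},1/\omega)$ for (ii). $\square$

## 4. Proof of Theorem 2

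We use Minkowski's theorem on linear forms [2, Appendix B], written for an arbitrary lattice of determinant $1$.

**Theorem M.** *Let $f_1,\dots,f_m$ be linear forms on $\mathbf R^m$ with determinant $\Delta\ne0$, and let $A_1,\dots,A_m$ be positive numbers with product $|\Delta|$. Every lattice of determinant $1$ in $\mathbf R^m$ contains a non-zero point at which $|f_i|<A_i$ for $i<m$ and $|f_m|\le A_m$.*

Put $\mathbf d=a\mathbf b-b\mathbf a$. This vector is non-zero, because $(0,\mathbf d)=a(b,\mathbf b)-b(a,\mathbf a)$ and $a\neq0$. Number the last $n$ coordinates so that $|d_1|=|\mathbf d|$. The $n+1$ linear forms
$$
ac+\mathbf a\cdot\mathbf c,\qquad bc+\mathbf b\cdot\mathbf c,\qquad c_2,\ \dots,\ c_n
$$
in the variables $c,c_1,\dots,c_n$ have determinant $ab_1-ba_1=d_1$. Theorem M therefore provides a non-zero point $(c,\mathbf c)\in\Gamma'$ with
$$
|ac+\mathbf a\cdot\mathbf c|<1,\qquad |bc+\mathbf b\cdot\mathbf c|<1,\qquad |c_i|\le|\mathbf d|^{1/(n-1)}\quad(2\le i\le n).
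$$
The first two forms take integer values on $\Gamma'$, so both vanish at this point. Eliminating $c$ gives $\mathbf d\cdot\mathbf c=0$. Since $|d_1|=|\mathbf d|$, it follows that
$$
|c_1|\le|c_2|+\cdots+|c_n|\le(n-1)|\mathbf d|^{1/(n-1)}.
$$
Finally $\mathbf c\ne0$, for otherwise $ac=0$ and the whole point would be zero. $\square$

## 5. Proof of Theorem 1

Fix lattices $\Gamma,\Gamma'$ and positive real numbers $\alpha,\beta$ in one of two ways.

- **Going up:** $(\Gamma,\Gamma')=(\Lambda,\Lambda^*)$, with $\alpha<\omega_0$, $\ \beta<\hat\omega_0$ and $\beta\le\alpha$.
- **Going down:** $(\Gamma,\Gamma')=(\Lambda^*,\Lambda)$, with $\alpha>1/\omega_{n-1}$, $\ \beta>1/\hat\omega_{n-1}$ and $\alpha\le\beta<1$.

By (1.2), such pairs $(\alpha,\beta)$ can be made to tend to $(\omega_0,\hat\omega_0)$ and to $(1/\omega_{n-1},1/\hat\omega_{n-1})$ respectively. The constants implied by $\ll$ below depend only on $n$ and $\beta$.

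By the Lemma, $B(T,\alpha)$ contains a non-zero point $(t,\mathbf a)$ of $\Gamma$ for a sequence of values of $T$, which tends to infinity when going up and to zero when going down. After dividing by a non-zero integer, we may assume that this point is primitive in $\Gamma$ and that $t\ge0$. Going up, $\mathbf a$ is non-zero and tends to zero, so $t\to\infty$ because $\Lambda$ is discrete. Going down, $0<t\le T$, so $t\to0$. In both cases $t\le T$, and far enough along the sequence we have
$$
|\mathbf a|\le t^{-\alpha}\le t^{-\beta}.\tag{5.1}
$$

The uniform part of the Lemma then yields a non-zero point $(b,\mathbf b)$ of $\Gamma$ in $B(t/2,\beta)$. As $|b|<t$, it is not an integer multiple of the primitive point $(t,\mathbf a)$. The two points are thus linearly independent, and (5.1) gives
$$
|t\mathbf b-b\mathbf a|\ll t^{1-\beta}.
$$
Put $\gamma=(1-\beta)/(n-1)$. By Theorem 2 and (5.1), there is a point $(c,\mathbf c)\in\Gamma'$ with
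$$
0<|\mathbf c|\ll t^{\gamma}
\qquad\text{and}\qquad
|c|=\frac{|\mathbf a\cdot\mathbf c|}{t}\ll t^{\gamma-1-\alpha}.\tag{5.2}
$$

Going up, $\mathbf c$ is a non-zero integer vector, so (5.2) forces $\beta\le1$. This holds for every positive $\beta<\hat\omega_0$, and we recover the familiar bound $\hat\omega_0\le1$. Hence $0<\beta<1$, and so $0<\gamma<1$, in both cases.

Set $s=t^{\gamma-1-\alpha}$. Then (5.2) says that, for a fixed $\kappa$, the non-zero point $(c,\mathbf c)$ of $\Gamma'$ lies in $\kappa B(s,\delta)$, where
$$
\delta=\frac{\gamma}{1+\alpha-\gamma}=F(\alpha,\beta)>0.
$$
Going up, $s\to0$, and part (ii) of the Lemma gives $1/\omega_{n-1}\le F(\alpha,\beta)$. Going down, $s\to\infty$, and part (i) gives $\omega_0\ge F(\alpha,\beta)$. Letting $(\alpha,\beta)$ tend to the limits indicated above, we obtain both inequalities (1.3). $\square$
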